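\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\partial X}
\newcommand{\oX}{\overline{X}}
\newcommand{\Sn}{S^{\Gamma}_{n,R}}

\begin{document}

\title[A short proof of asymptotic Schur relations]{A short proof of the asymptotic Schur
relations for spherical representations of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the asymptotic Schur relations of Boyer and Picaud
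for the spherical boundary representations of a hyperbolic group. We attach to each pair of
boundary points an element of each sphere of the group, and show that the normalized matrix
coefficients at these elements converge in mean square. For continuous vectors this follows
from one change of variables. For arbitrary vectors it follows from the Cauchy--Schwarz
inequality and one counting lemma. The argument also gives the relations for all vectors of
the unitary complementary series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matrix coefficients and Schur's relations}
The \emph{matrix coefficients} of a representation $\pi$ of a group on a Hilbert space are
the functions $\gamma\mapsto\langle\pi(\gamma)v,w\rangle$. For an irreducible unitary
representation of a finite group, Schur's relations compute the inner product of two of
them. For an infinite group, one normalizes the coefficients, averages over large spheres or
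balls, and asks for the limit. This was done for unitary boundary representations of
hyperbolic groups in \cite{BG}, for tempered representations of semisimple groups in
\cite{KYD}, and for lattices in \cite{BBP}. We are concerned with the non-unitary
representations treated by Boyer and Picaud in \cite{BP}.

\subsection{The spherical boundary representations}
Throughout, $\Gamma$ is a non-elementary hyperbolic group acting isometrically, properly and
cocompactly on a proper, roughly geodesic, $\epsilon$-good, $\delta$-hyperbolic space $(X,d)$
(see Section \ref{sec:prelim}). Fix $o\in X$, and write $|\gamma|=d(o,\gamma o)$ and
$\oX=X\cup\bX$. Let $(\cdot,\cdot)_o$ be the Gromov product, $Q>0$ the critical exponent, and
$\nu$ the Patterson--Sullivan probability measure on $\bX$ seen from $o$. The symbols
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2=L^2(\bX,\nu)$. For $t\in\mathbb R$,
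the representation $\pi_t$ on $L^2$ and its \emph{spherical function} are
\[
\pi_t(\gamma)v(\xi)=\Big(\frac{d\gamma_*\nu}{d\nu}(\xi)\Big)^{\frac12+t}v(\gamma^{-1}\xi),
\qquad \phi_t(\gamma)=\langle\pi_t(\gamma)\one,\one\rangle .
\]
The representation $\pi_0$ is unitary; see \cite{BM,Ga} for its irreducibility.

\subsection{The Riesz operator and the associated Hilbert spaces}
For $t>0$ and $x,y\in\oX$, put
\[
k_t(x,y)=e^{(1-2t)Q(x,y)_o},\qquad \sigma_t(x)=\int_{\bX}k_t(x,\zeta)\,d\nu(\zeta).
\]
The \emph{Knapp--Stein operator} and the \emph{Riesz operator} on $L^2$ are
\[
\cI_tv(\eta)=\int_{\bX}k_t(\eta,\zeta)v(\zeta)\,d\nu(\zeta),\qquad
\cR_tv=\frac{\cI_tv}{\sigma_t}.
\]
For $i=0,2$, and also for $i=1$ when $\cI_t$ is a positive operator, let $\cE_{t,i}$ be the
separated completion of $L^2$ for the form
\[
\langle v,w\rangle_{t,i}=\langle v,\cI_t^iw\rangle .
\]
Thus $\cE_{t,0}=L^2$, while $\cE_{t,2}$ and $\cE_{t,1}$ are the spaces $\mathcal K_t$ and
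$\mathcal H_t$ of \cite{BP}. (There, only the span of $\pi_t(\Gamma)\one$ is completed. This
gives a closed subspace of $\cE_{t,i}$, which is the whole space by Corollary
\ref{cor:irr}.) We check in Section \ref{sec:riesz} that $\pi_t$ extends to $\cE_{t,i}$, and
that $\cR_t$ and $\cI_t^i$ extend to bounded operators $\cE_{t,i}\to L^2$.

\subsection{Results}
For $R>0$ and $n\ge1$, let $\Sn=\{\gamma\in\Gamma : (n-1)R\le|\gamma|<nR\}$. Our purpose is
to reprove the main theorem of \cite{BP}.

\begin{theorem}[{Boyer--Picaud \cite[Theorem 1.2]{BP}}]\label{thm:main}
If $R$ is large enough, there are a constant $C$ and probability measures $\beta_{n,R}$ on
$\Sn$, with $\beta_{n,R}(\gamma)\le C/|\Sn|$ for all $n$ and $\gamma$, having the following
property. Let $t,s>0$, $i,j\in\{0,2\}$, $f,g\in C(\oX)$, $v,w\in\cE_{t,i}$ and
$v',w'\in\cE_{s,j}$. Then
\begin{multline*}
\lim_{n\to\infty}\sum_{\gamma\in\Sn}\beta_{n,R}(\gamma)f(\gamma o)g(\gamma^{-1}o)
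\frac{\langle\pi_t(\gamma)v,w\rangle_{t,i}}{\phi_t(\gamma)}\,
\frac{\overline{\langle\pi_s(\gamma)v',w'\rangle_{s,j}}}{\phi_s(\gamma)}\\
=\langle g|_{\bX}\,\cR_tv,\cR_sv'\rangle\;
\overline{\langle\cI_t^iw,f|_{\bX}\,\cI_s^jw'\rangle}.
\end{multline*}
\end{theorem}

We obtain it by taking inner products in a statement about a single coefficient.

\begin{theorem}\label{thm:mean}
If $R$ is large enough, there are Borel maps $\gamma_n:\bX\times\bX\to\Sn$ such that:
\begin{enumerate}
\item $\gamma_n(\xi,\eta)\,o\to\xi$ and $\gamma_n(\xi,\eta)^{-1}o\to\eta$ for all
$\xi,\eta\in\bX$;
\item the image $\beta_{n,R}$ of $\nu\otimes\nu$ under $\gamma_n$ satisfies
$\beta_{n,R}(\gamma)\le C/|\Sn|$, with $C$ independent of $n$ and $\gamma$;
\item for all $t>0$, $i\in\{0,2\}$ and $v,w\in\cE_{t,i}$,
\[
\frac{\langle\pi_t(\gamma_n(\xi,\eta))v,w\rangle_{t,i}}{\phi_t(\gamma_n(\xi,\eta))}
\longrightarrow \cR_tv(\eta)\,\overline{\cI_t^iw(\xi)}
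\qquad\text{in the norm of }L^2(\nu\otimes\nu).
\]
\end{enumerate}
\end{theorem}

In a free group, $\gamma_n(\xi,\eta)$ is simply a reduced word that begins like $\xi$ and
whose inverse begins like $\eta$. One more estimate, which the two theorems above do not
need, covers the unitary complementary series.

\begin{theorem}\label{thm:unitary}
In Theorems \ref{thm:main} and \ref{thm:mean} one may also take $i=1$ if $\cI_t$ is
positive, and $j=1$ if $\cI_s$ is positive.
\end{theorem}

\begin{remark}
Since $\cR_t$ is similar to the self-adjoint operator $\sigma_t^{-1/2}\cI_t\sigma_t^{-1/2}$,
positivity of $\cR_t$ implies that of $\cI_t$. So Theorem \ref{thm:unitary} contains
\cite[Theorem 1.3]{BP}, in which $w$ and $w'$ are restricted to subspaces $\mathcal H_t'$ and
$\mathcal H_s'$ of $L^2$. The restriction is removed by Proposition \ref{prop:unitary}, which
proves the bound left open in \cite[Remark 6.4]{BP}.
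\end{remark}

\begin{coro}[\cite{BP}]\label{cor:irr}
Let $t>0$. The vector $\one$ is cyclic for $(\pi_t,L^2)$. The representation
$(\pi_t,\cE_{t,2})$ is irreducible, and so is $(\pi_t,\cE_{t,1})$ when it is defined.
\end{coro}

\subsection{Comments on earlier work}
The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{BP}. Like
that proof, and like \cite{BM,BG} before it, ours combines a uniform bound with a computation
on a dense subspace. The simplification concerns both halves.

In \cite{BP}, the limit is computed from a decay estimate for Lipschitz functions, the
boundary behaviour of a generalized Poisson transform, the continuity of a Riesz transform on
$\oX$, Harish-Chandra type estimates, and two equidistribution theorems of \cite{BG}. We
substitute $\xi=\gamma\zeta$ in the integral defining the coefficient. The Poisson kernel,
which concentrates at a point, then becomes the kernel $k_t$, which is uniformly integrable
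because $t>0$. One passes to the limit under the integral sign, and there is no error term to
estimate (Proposition \ref{prop:limit}). The maps $\gamma_n$ turn the averaging into dominated
convergence.

The uniform bound in \cite{BP} rests on the main theorem of \cite{Boy}, a deformation of
property RD. Its proof discretizes the space, the group and the boundary, and takes three
further technical sections. We observe that $\pi_t(\gamma)$ is dominated by a geometric
series of pieces of the unitary operator $\pi_0(\gamma)$. The required inequality then takes
one application of Cauchy--Schwarz and one count (Proposition \ref{prop:spectral} and Lemma
\ref{lem:overlap}).

No result of \cite{BP}, \cite{Boy} or \cite{BG} is assumed below, but several ideas are
borrowed. Double shadows, and the covering argument in Proposition \ref{prop:maps}, are due to
Garncarek \cite[Proposition 4.5]{Ga}; weights were derived from this cover in
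\cite[Section 3]{BG}. Splitting according to the amount of cancellation is Haagerup's method
\cite{Ha}, extended to hyperbolic groups in \cite{Jo,dlH} and carried to the boundary in
\cite{Boy}. A multiplicity bound for rectangles in the product of two boundaries is used by
Boyer and Nguyen \cite{BN} in their proof of property RD for $\widetilde A_2$ groups; this is
the closest precedent for Proposition \ref{prop:spectral}. An analogue of Proposition
\ref{prop:limit} for $t=0$ and semisimple Lie groups is proved in \cite{BBP} with the Poisson
transform. Lemmas \ref{lem:sigma} and \ref{lem:inter} are from \cite[Section 3]{BP} (see also
\cite{Bou}), and we include their short proofs.

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains all the geometry. Section \ref{sec:riesz} treats the kernel
$k_t$ and the coefficients of continuous functions. The spectral inequalities are in Section
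\ref{sec:spectral}, and the results stated above are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes positive constants that may depend on the action, on $o$, on $R$ and
on $t$, but on nothing else. Unless stated otherwise, a term $O(1)$ is bounded in absolute
value by a constant depending only on the action and on $o$.

\subsection{Hyperbolic spaces and their boundaries}
For $x,y\in X$ write $|x|=d(o,x)$ and $(x,y)_o=\frac12(|x|+|y|-d(x,y))$, and set
$|\xi|=\infty$ for $\xi\in\bX$. \emph{Roughly geodesic} means that any two points are joined
by a map $p$ from an interval to $X$ with $d(p(a),p(b))=|a-b|+O(1)$. \emph{$\epsilon$-good}
\cite{NS} means that the Gromov product extends to a continuous map
$\oX\times\oX\to[0,\infty]$ and that $e^{-\epsilon(\xi,\eta)_o}$ is a metric on $\bX$.

We use the following standard facts \cite{BH,GH}. The space $\oX$ is compact and metrizable,
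and $\Gamma$ acts on it by homeomorphisms. Being non-elementary, $\Gamma$ fixes no point of
$\bX$. We have $(x,y)_o=\infty$ only if $x=y\in\bX$, and $x_n\to\xi\in\bX$ if and only if
$(x_n,\xi)_o\to\infty$. For $x,y,z\in\oX$ we have $(x,y)_o\le|x|$ and
\begin{equation}\label{eq:hyp}
(x,y)_o\ge\min\{(x,z)_o,(z,y)_o\}-\delta .
\end{equation}

The definition of the Gromov product gives, on $X$ and hence on $\oX$,
\begin{equation}\label{eq:mob}
(\gamma x,\gamma y)_o=(x,y)_o+|\gamma|-(\gamma^{-1}o,x)_o-(\gamma^{-1}o,y)_o .
\end{equation}
For $x=o$ this reads
\begin{equation}\label{eq:flip}
(\gamma o,\gamma y)_o=|\gamma|-(\gamma^{-1}o,y)_o .
\end{equation}

\begin{lemma}\label{lem:prefix}
Let $x\in\oX$ and let $r$ be a real number with $0\le r\le|x|$. There is $h\in\Gamma$ with
$|h|=r+O(1)$ and $(ho,x)_o=r+O(1)$. We call $h$ an \emph{$r$-prefix} of $x$.
\end{lemma}

\begin{proof}
If $x\in X$, a rough geodesic from $o$ to $x$ contains a point $p$ with $|p|=r+O(1)$ and
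$d(p,x)=|x|-r+O(1)$. By cocompactness, choose $h$ with $d(ho,p)=O(1)$. If $x\in\bX$, apply
this to a point $y\in X$ with $(y,x)_o\ge r$, and use \eqref{eq:hyp}.
\end{proof}

\subsection{The Patterson--Sullivan measure}
The measure $\nu$ is the normalized Hausdorff measure of dimension $Q/\epsilon$ of the metric
$e^{-\epsilon(\xi,\eta)_o}$; see \cite{Co,BHM,NS}. By \eqref{eq:mob} the group acts
conformally for this metric, so that
\begin{equation}\label{eq:conf}
\frac{d\gamma_*\nu}{d\nu}(\xi)=e^{Q(2(\gamma o,\xi)_o-|\gamma|)} .
\end{equation}
We use only that $\nu$ is a probability measure satisfying \eqref{eq:conf}. For $x\in\oX$ and
$r\in\mathbb R$, define the \emph{shadow}
\[
\cO_r(x)=\{\zeta\in\bX : (x,\zeta)_o\ge r\}.
\]
The next statement is the easy half of Sullivan's shadow lemma.

\begin{lemma}\label{lem:shadow}
We have $\nu(\cO_r(x))\le Ce^{-Qr}$. In particular $\nu$ has no atoms.
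\end{lemma}

\begin{proof}
We may assume $0\le r\le|x|$. Let $h$ be an $r$-prefix of $x$. For $\zeta\in\cO_r(x)$ we have
$(ho,\zeta)_o\ge r-O(1)$ by \eqref{eq:hyp}. So the density $dh_*\nu/d\nu$, whose integral is
$1$, is at least $e^{Qr}/C$ on $\cO_r(x)$.
\end{proof}

\subsection{Double shadows}
An element of $\Gamma$ is almost determined by its beginning and its end, and these can be
prescribed freely. The next two statements make this precise.

\begin{lemma}\label{lem:overlap}
For each $R>0$ there is $N$ with the following property. If $n\ge1$, $b\ge0$ and
$a=(n-1)R-1-b$, then each $(\xi,\eta)\in\bX\times\bX$ lies in
$\cO_a(\gamma o)\times\cO_b(\gamma^{-1}o)$ for at most $N$ elements $\gamma\in\Sn$.
\end{lemma}

\begin{proof}
Here $O(1)$ may depend on $R$. Fix a $b$-prefix $h$ of $\eta$, and let $\gamma$ be one of the
elements to be counted. By \eqref{eq:hyp}, $b-O(1)\le(\gamma^{-1}o,ho)_o\le|h|$, so
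$(\gamma^{-1}o,ho)_o=b+O(1)$. Hence
\begin{align*}
|\gamma h|&=|\gamma|+|h|-2(\gamma^{-1}o,ho)_o=a+O(1),\\
(\gamma o,\gamma ho)_o&=|\gamma|-(\gamma^{-1}o,ho)_o=a+O(1).
\end{align*}
By \eqref{eq:hyp}, $(\gamma ho,\xi)_o\ge a-O(1)$. If $\gamma'$ is another such element, then
$(\gamma ho,\gamma'ho)_o\ge a-O(1)$, again by \eqref{eq:hyp}. Therefore
\[
|h^{-1}\gamma^{-1}\gamma'h|=|\gamma h|+|\gamma'h|-2(\gamma ho,\gamma'ho)_o=O(1).
\]
As the action is proper, this leaves a bounded number of choices for $\gamma'$.
\end{proof}

\begin{prop}\label{prop:maps}
If $R$ is large enough, there are Borel maps $\gamma_n:\bX\times\bX\to\Sn$ satisfying Theorem
\ref{thm:mean}(1) and such that $\beta_{n,R}=(\gamma_n)_*(\nu\otimes\nu)$ satisfies
$\beta_{n,R}(\gamma)\le Ce^{-QnR}$.
\end{prop}

\begin{proof}
Since $\Gamma$ fixes no boundary point, the open sets $\{(x,y) : (x,uy)_o<m\}$, for
$u\in\Gamma$ and $m\in\mathbb N$, cover $\oX\times\oX$. Finitely many of them suffice. Thus
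for all $x,y\in\oX$ there is $u\in\Gamma$ with $|u|=O(1)$ and $(x,uy)_o=O(1)$.

Put $r=\frac12(n-\frac12)R$. Given $\xi,\eta\in\bX$, take $r$-prefixes $h_1$ of $\xi$ and
$h_2$ of $\eta$. Choose $u$ as above for $x=h_1^{-1}o$ and $y=h_2^{-1}o$, and let
$\gamma=h_1uh_2^{-1}$. Then
\[
|\gamma|=d(x,uy)=|x|+|uy|-2(x,uy)_o=2r+O(1).
\]
The distances $d(\gamma o,h_1o)=|uh_2^{-1}|$ and $d(\gamma^{-1}o,h_2o)=|h_1u|$ are $r+O(1)$.
Hence so are the products $(\gamma o,h_1o)_o$ and $(\gamma^{-1}o,h_2o)_o$. By \eqref{eq:hyp},
there is a constant $c$, independent of $R,n,\xi,\eta$, such that
$\big||\gamma|-2r\big|\le c$ and
\begin{equation}\label{eq:cover}
(\xi,\eta)\in\cO_{r-c}(\gamma o)\times\cO_{r-c}(\gamma^{-1}o).
\end{equation}
If $R>2c$, then $\gamma\in\Sn$.

Order the finite set $\Sn$, and let $\gamma_n(\xi,\eta)$ be its first element satisfying
\eqref{eq:cover}. This map is Borel because shadows are closed. It satisfies Theorem
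\ref{thm:mean}(1) because $r\to\infty$ with $n$. Finally, Lemma \ref{lem:shadow} gives
$\beta_{n,R}(\gamma)\le Ce^{-2Q(r-c)}\le Ce^{-QnR}$.
\end{proof}

\section{The Riesz operator as a limit of matrix coefficients}\label{sec:riesz}

In this section $t>0$.

\subsection{The kernel $k_t$}

\begin{lemma}\label{lem:sigma}
We have $C^{-1}\le\sigma_t\le C$ on $\oX$. The operators $\cI_t$ and $\cR_t$ are bounded on
$L^2$, and $\cI_t$ is self-adjoint.
\end{lemma}

\begin{proof}
Split $\bX$ according to the integer part $m$ of $(x,\cdot)_o$. Lemma \ref{lem:shadow} gives
\[
\sigma_t(x)\le C\sum_{m\ge0}e^{(1-2t)Qm}e^{-Qm}=\frac{C}{1-e^{-2tQ}} .
\]
The same lemma gives $r$, independent of $x$, with $\nu(\cO_r(x))\le\frac12$. Integrating
over the complement of this shadow, we get $\sigma_t(x)\ge\frac12e^{-|1-2t|Qr}$. Finally,
$k_t$ is symmetric, and the Cauchy--Schwarz inequality for the measure $k_t\,d\nu\,d\nu$ gives
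\[
\iint k_t(\eta,\zeta)\,|v(\zeta)|\,|w(\eta)|\,d\nu(\zeta)\,d\nu(\eta)
\le\|\sigma_t\|_\infty\|v\|\,\|w\| .\qedhere
\]
\end{proof}

\subsection{A change of variables}
By \eqref{eq:conf} and \eqref{eq:flip},
\begin{equation}\label{eq:point}
\pi_t(\gamma)v(\gamma\zeta)=e^{(\frac12+t)Q(|\gamma|-2(\gamma^{-1}o,\zeta)_o)}v(\zeta).
\end{equation}
The substitution $\xi=\gamma\zeta$ has Jacobian $e^{-Q(|\gamma|-2(\gamma^{-1}o,\zeta)_o)}$,
by \eqref{eq:conf} for $\gamma^{-1}$. Therefore
\begin{equation}\label{eq:change}
\langle\pi_t(\gamma)v,w\rangle=e^{(t-\frac12)Q|\gamma|}
\int_{\bX}k_t(\gamma^{-1}o,\zeta)\,v(\zeta)\,\overline{w(\gamma\zeta)}\,d\nu(\zeta).
\end{equation}
In particular,
\begin{equation}\label{eq:phi}
\phi_t(\gamma)=e^{(t-\frac12)Q|\gamma|}\sigma_t(\gamma^{-1}o)
\qquad\text{and}\qquad
|\langle\pi_t(\gamma)v,w\rangle|\le\phi_t(\gamma)\|v\|_\infty\|w\|_\infty .
\end{equation}

\begin{prop}\label{prop:limit}
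Let $v,w\in C(\bX)$, and let $(\gamma_n)$ be a sequence in $\Gamma$ with
$\gamma_no\to\xi\in\bX$ and $\gamma_n^{-1}o\to\eta\in\bX$. Then
\[
\frac{\langle\pi_t(\gamma_n)v,w\rangle}{\phi_t(\gamma_n)}\longrightarrow
\cR_tv(\eta)\,\overline{w(\xi)} .
\]
\end{prop}

\begin{proof}
Let $\zeta\ne\eta$. Then $(\gamma_n^{-1}o,\zeta)_o\to(\eta,\zeta)_o<\infty$. So
$(\gamma_no,\gamma_n\zeta)_o\to\infty$ by \eqref{eq:flip}, and $\gamma_n\zeta\to\xi$ by
\eqref{eq:hyp}. Thus the integrands in \eqref{eq:change} converge almost everywhere to
$k_t(\eta,\zeta)v(\zeta)\overline{w(\xi)}$.

Choose $p>1$ with $p(1-2t)<1$. Then $k_t^p=k_{t'}$ for some $t'>0$. By Lemma \ref{lem:sigma}
the integrands are bounded in $L^p(\nu)$, hence uniformly integrable. By Vitali's theorem,
the integrals converge to $\cI_tv(\eta)\overline{w(\xi)}$. For $v=w=\one$ this limit is
$\sigma_t(\eta)>0$, and it remains to divide.
\end{proof}

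\subsection{The intertwining relation}

\begin{lemma}\label{lem:inter}
For $\gamma\in\Gamma$ and $v,w\in L^2$, we have
$\langle\cI_t\pi_t(\gamma)v,\pi_t(\gamma)w\rangle=\langle\cI_tv,w\rangle$. Equivalently,
$\cI_t\pi_t(\gamma)=\pi_t(\gamma^{-1})^*\cI_t$.
\end{lemma}

\begin{proof}
The left side is an absolutely convergent double integral. The substitution of
\eqref{eq:change}, made in both variables, turns it into
\[
e^{(2t-1)Q|\gamma|}\iint k_t(\gamma\eta,\gamma\zeta)\,k_t(\gamma^{-1}o,\eta)\,
k_t(\gamma^{-1}o,\zeta)\,v(\zeta)\overline{w(\eta)}\,d\nu(\zeta)\,d\nu(\eta).
\]
By \eqref{eq:mob}, the product of the three kernels is $e^{(1-2t)Q|\gamma|}k_t(\eta,\zeta)$.
\end{proof}

It follows that $\pi_t(\gamma)$ extends to a bounded operator on $\cE_{t,2}$, and to a unitary
operator on $\cE_{t,1}$ when $\cI_t$ is positive. Moreover $\|\cI_tv\|=\|v\|_{t,2}$, and
$\|\cI_tv\|^2\le\|\cI_t\|\,\|v\|_{t,1}^2$ in the positive case. So $\cI_t$, $\cR_t$ and
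$\cI_t^i$ extend to bounded operators $\cE_{t,i}\to L^2$.

\section{Spectral estimates}\label{sec:spectral}

\subsection{The spaces $L^2$ and $\mathcal K_t$}
For $i=0$, the following is the inequality of \cite{Boy} that we need. The passage to $i=2$
follows \cite{BP}.

\begin{prop}\label{prop:spectral}
Let $R,t>0$ and $i\in\{0,2\}$. For all $n\ge1$ and $v,w\in\cE_{t,i}$,
\begin{equation}\label{eq:spectral}
\Big(\sum_{\gamma\in\Sn}|\langle\pi_t(\gamma)v,w\rangle_{t,i}|^2\Big)^{1/2}
\le Ce^{tQnR}\,\|v\|_{t,i}\|w\|_{t,i}.
\end{equation}
\end{prop}

\begin{proof}
Let $i=0$. For $\gamma\in\Sn$, partition $\bX$ into the sets
\[
A_m(\gamma)=\{\zeta : m\le(\gamma^{-1}o,\zeta)_o<m+1\},\qquad m=0,1,2,\dots
\]
By \eqref{eq:point}, $|\pi_t(\gamma)v|\le e^{tQ(nR-2m)}|\pi_0(\gamma)v|$ on
$\gamma A_m(\gamma)$. Since $\pi_0(\gamma)$ is unitary,
$\|\one_{\gamma A}\,\pi_0(\gamma)v\|=\|\one_Av\|$ for every Borel set $A$. So the
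Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:series}
|\langle\pi_t(\gamma)v,w\rangle|\le e^{tQnR}\sum_{m\ge0}e^{-2tQm}\,
\|\one_{A_m(\gamma)}v\|\,\|\one_{\gamma A_m(\gamma)}w\| .
\end{equation}
Fix $m$. By \eqref{eq:flip},
\[
\gamma A_m(\gamma)\times A_m(\gamma)\subset
\cO_{(n-1)R-1-m}(\gamma o)\times\cO_m(\gamma^{-1}o).
\]
By Lemma \ref{lem:overlap}, these rectangles cover each point at most $N$ times as $\gamma$
runs over $\Sn$. Integrating $|w(\xi)|^2|v(\eta)|^2$ over them, we get
\[
\sum_{\gamma\in\Sn}\|\one_{A_m(\gamma)}v\|^2\,\|\one_{\gamma A_m(\gamma)}w\|^2
\le N\|v\|^2\|w\|^2 .
\]
The triangle inequality in $\ell^2(\Sn)$, applied to \eqref{eq:series}, now gives
\eqref{eq:spectral} with $C=\sqrt N/(1-e^{-2tQ})$.

Let $i=2$. By density we may take $v,w\in L^2$. Lemma \ref{lem:inter} gives
\[
\langle\pi_t(\gamma)v,w\rangle_{t,2}=\langle\cI_tv,\pi_t(\gamma^{-1})\cI_tw\rangle .
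\]
As $\Sn$ is stable under inversion, it suffices to apply the case $i=0$ to $\cI_tw$ and
$\cI_tv$.
\end{proof}

Take $t=\frac12$, $i=0$ and $v=w=\one$. Since $\phi_{1/2}=1$, we recover the growth bound
\begin{equation}\label{eq:growth}
|\Sn|\le Ce^{QnR}.
\end{equation}

\subsection{The space $\mathcal H_t$}
This subsection is needed only for the index $i=1$. It uses the classical iteration argument
of Krein and Lax for symmetrizable operators; see \cite{La}.

\begin{prop}\label{prop:unitary}
Let $R,t>0$ and assume that $\cI_t$ is positive. For $a\in\ell^2(\Sn)$, the operator
$T=\sum_\gamma a(\gamma)\pi_t(\gamma)$ has norm at most $Ce^{tQnR}\|a\|_{\ell^2}$ on
$\cE_{t,1}$. Consequently \eqref{eq:spectral} holds for $i=1$.
\end{prop}

\begin{proof}
Let $T'=\sum_\gamma\overline{a(\gamma)}\pi_t(\gamma^{-1})$. By \eqref{eq:spectral} for $i=0$,
both $T$ and $T'$ have norm at most $M=Ce^{tQnR}\|a\|_{\ell^2}$ on $L^2$. By Lemma
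\ref{lem:inter} they are adjoint for $\langle\cdot,\cdot\rangle_{t,1}$, so $P=T'T$ is
symmetric for this form. Let $v\in L^2$ with $\|v\|_{t,1}=1$. The Cauchy--Schwarz inequality
gives $|\langle P^mv,v\rangle_{t,1}|^2\le\langle P^{2m}v,v\rangle_{t,1}$. Hence, whenever $m$
is a power of $2$,
\[
\|Tv\|_{t,1}^{2m}=\langle Pv,v\rangle_{t,1}^m\le\langle P^mv,v\rangle_{t,1}
\le M^{2m}\|\cI_t\|\,\|v\|^2 .
\]
Taking roots and letting $m\to\infty$, we get $\|Tv\|_{t,1}\le M$. For the last assertion,
bound $\langle Tv,w\rangle_{t,1}$ with
$a(\gamma)=\overline{\langle\pi_t(\gamma)v,w\rangle_{t,1}}$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Convergence in mean square}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Take the maps $\gamma_n$ of Proposition \ref{prop:maps}. They satisfy (1), and they satisfy
(2) by \eqref{eq:growth}. For (3), define sesquilinear maps
$B_n^{t,i},B^{t,i}:\cE_{t,i}\times\cE_{t,i}\to L^2(\nu\otimes\nu)$ by
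\[
B_n^{t,i}(v,w)=\frac{\langle\pi_t(\gamma_n)v,w\rangle_{t,i}}{\phi_t(\gamma_n)},
\qquad
B^{t,i}(v,w)(\xi,\eta)=\cR_tv(\eta)\,\overline{\cI_t^iw(\xi)} .
\]

\textbf{Step 1:} A uniform bound.
By \eqref{eq:phi} and Lemma \ref{lem:sigma}, $\phi_t(\gamma)^2\ge e^{(2t-1)QnR}/C$ on $\Sn$.
So $\beta_{n,R}(\gamma)/\phi_t(\gamma)^2\le Ce^{-2tQnR}$, and \eqref{eq:spectral} gives
\[
\|B_n^{t,i}(v,w)\|_{L^2(\nu\otimes\nu)}^2
=\sum_{\gamma\in\Sn}\frac{\beta_{n,R}(\gamma)}{\phi_t(\gamma)^2}\,
|\langle\pi_t(\gamma)v,w\rangle_{t,i}|^2\le C\|v\|_{t,i}^2\|w\|_{t,i}^2 .
\]
The map $B^{t,i}$ is bounded too. It is therefore enough to prove that
$B_n^{t,i}(v,w)\to B^{t,i}(v,w)$ for $v,w$ in a dense subspace of $\cE_{t,i}$.

\textbf{Step 2:} The case $i=0$.
Let $v,w\in C(\bX)$. The functions $B_n^{t,0}(v,w)$ converge everywhere to $B^{t,0}(v,w)$, by
(1) and Proposition \ref{prop:limit}. They are bounded by $\|v\|_\infty\|w\|_\infty$, by
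\eqref{eq:phi}. Hence they converge in $L^2(\nu\otimes\nu)$. By Step 1, the convergence holds
for all $v,w\in L^2$.

\textbf{Step 3:} The case $i\ne0$.
For $v,w\in L^2$, Step 2 gives
\[
B_n^{t,i}(v,w)=B_n^{t,0}(v,\cI_t^iw)\longrightarrow B^{t,0}(v,\cI_t^iw)=B^{t,i}(v,w).
\]
The image of $L^2$ is dense in $\cE_{t,i}$, so Step 1 finishes the proof.
\end{proof}

\subsection{The Schur relations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\gamma_n$ and $\beta_{n,R}$ be as in Theorem \ref{thm:mean}. The functions
$F_n=f(\gamma_no)g(\gamma_n^{-1}o)$ are uniformly bounded and converge everywhere to
$F(\xi,\eta)=f(\xi)g(\eta)$. By Theorem \ref{thm:mean}(3) and dominated convergence,
$F_nB_n^{t,i}(v,w)\to FB^{t,i}(v,w)$ in $L^2(\nu\otimes\nu)$. The sum in Theorem
\ref{thm:main} is the inner product of $F_nB_n^{t,i}(v,w)$ with $B_n^{s,j}(v',w')$ in this
space. It therefore converges to
\[
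\int_{\bX}g\,\cR_tv\,\overline{\cR_sv'}\,d\nu\;\cdot
\int_{\bX}f\,\overline{\cI_t^iw}\;\cI_s^jw'\,d\nu ,
\]
which is the stated limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
Proposition \ref{prop:unitary} supplies \eqref{eq:spectral} for the index $1$, and the two
proofs above apply unchanged.
\end{proof}

\subsection{Irreducibility}

\begin{proof}[Proof of Corollary \ref{cor:irr}]
Suppose that $\langle\pi_t(\gamma)v,w\rangle_{t,i}=0$ for all $\gamma\in\Gamma$. Then
$B^{t,i}(v,w)=0$, so $\cI_tv=0$ or $\cI_t^iw=0$. For $i=0$ and $v=\one$ this forces $w=0$, so
$\one$ is cyclic. The map $\cI_t^i:\cE_{t,i}\to L^2$ is injective, because
$\langle u,w\rangle_{t,i}=\langle u,\cI_t^iw\rangle$ for all $u\in L^2$ and $w\in\cE_{t,i}$.
For $i=1,2$ we thus get $v=0$ or $w=0$, so every nonzero vector is cyclic.
\end{proof}

\end{document}
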